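\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\ms}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conj}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\textbf{Aleksandrov's principle for norm approximation in spaces of pseudocontinuable functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A principle of Aleksandrov, in the form proved by Limani and Malman, says that if a backward shift invariant linear manifold $X\subset H^\infty$ meets one of the spaces $K^p_\vartheta$ in a dense set, then it does so for every $p$. We extend the principle from the $L^p$-norms to the norm of any Banach space in which the resolvent of the backward shift obeys a Kolmogorov-type condition, and we show that the same condition can replace the boundedness assumption on $X$. This covers the $C^k$, Besov and Dirichlet norms, as well as uniformly convergent Taylor series. Neither extension holds unconditionally. The first fails in the Wiener algebra and in weighted $\ell^r$-spaces with $r\neq 2$. As for the second, if $1<r<2$, there is a space $K^2_\vartheta$ in which the functions with Taylor coefficients in $\ell^r$ are dense, although none of them except $0$ is bounded.
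\end{abstract}

\section{Introduction.}

Throughout, $\D$ is the unit disc, $m$ is normalized arc length on $\T=\partial\D$, $H^p$ are the Hardy spaces and $\N^+$ is the Smirnov class. Functions in these classes are identified with their boundary values, and $P_+$ is the Riesz projection. The backward shift is the operator $Lf=(f-f(0))/z$. For a nonconstant inner function $\vartheta$ and $1\le p\le\infty$, the corresponding space of pseudocontinuable functions is
\[
K^p_\vartheta=H^p\cap\vartheta\,\conj{zH^p}.
\]
For $0<p<1$ we follow \cite{LM} and also require analytic continuation across the part of $\T$ outside the boundary spectrum of $\vartheta$. Density in $K^\infty_\vartheta$ refers to the weak-star topology. For $1\le p<\infty$ these spaces are exactly the nontrivial closed $L$-invariant subspaces of $H^p$, and inclusion between them corresponds to divisibility of the inner functions \cite{CR}.

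We write $\A^k$ for the space of analytic functions whose derivatives up to order $k$ are continuous on $\conj\D$. Thus $\A=\A^0$ is the disc algebra, and $\A^\infty=\bigcap_k\A^k$. The analytic H\"older classes are denoted by $\Lambda^\alpha_a$, and $U_a$ is the space of uniformly convergent Taylor series, normed by the supremum of the uniform norms of the partial sums.

Aleksandrov \cite{Al1} proved that $\A\cap K^2_\vartheta$ is always dense in $K^2_\vartheta$. Developing an idea of his, Limani and Malman established the following principle \cite[Theorem 1.1]{LM}.
\begin{quote}
\emph{If $X\subset H^\infty$ is an $L$-invariant linear manifold and $X\cap K^{p}_\vartheta$ is dense in $K^{p}_\vartheta$ for one $p\in(0,\infty]$, then the same is true for all $p\in(0,\infty]$.}
\end{quote}
We shall use two of its consequences, \cite[Corollaries 1.5 and 1.2]{LM}, the second of which builds on \cite{LM2}. First, $U_a\cap K^p_\vartheta$ is dense in $K^p_\vartheta$ for all $\vartheta$ and $p$. Second, if $X$ is $L$-invariant and $\A^\infty\subseteq X\subseteq\Lambda^\alpha_a$, then $X\cap K^p_\vartheta$ is dense in $K^p_\vartheta$ exactly when the singular measure of $\vartheta$ lives on countably many Beurling--Carleson sets. Later work has largely concerned the question of which classes are dense in which of these spaces; see for instance \cite{Ma,LN}.

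Here we return to the principle itself and ask two questions. Does density in some $L^p$-norm force density in finer norms, such as that of $\A^k$ or of the Wiener algebra? Can the assumption $X\subset H^\infty$ be removed?

\subsection{Main results.}

By an \emph{$L$-space} we mean a Banach space $Y$, continuously embedded in $H^1$ and invariant under $L$, in which the polynomials form a dense subspace. To $f\in Y$ and $\Lambda\in Y^*$ we attach the power series
\[
\Phi_{f,\Lambda}(z)=\sum_{n\ge0}\Lambda(L^nf)z^n ,
\]
which is a matrix coefficient of $(I-zL)^{-1}$. We call an $L$-space \emph{admissible} if every $\Phi=\Phi_{f,\Lambda}$ belongs to $\N^+$ and satisfies
\begin{equation}\label{adm}
\liminf_{t\to\infty}\; t\int_\T\log^+\frac{|\Phi|}{t}\,dm=0 .
\end{equation}
Condition \eqref{adm} holds for all functions in $H^1$, and it just fails for $1/(1-z)$. Our main theorem answers both questions affirmatively for admissible spaces.

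\begin{thm}\label{main}
Let $Y$ be an admissible space, and let $X$ be either
\begin{enumerate}[(a)]
\item an $L$-invariant linear manifold contained in $Y$, or
\item an admissible space.
\end{enumerate}
If $X\cap K^{p_0}_\vartheta$ is dense in $K^{p_0}_\vartheta$ for some $0<p_0\le\infty$, then $X\cap Y\cap K^1_\vartheta$ is dense in $Y\cap K^1_\vartheta$ in the norm of $Y$.
\end{thm}

In (b), no inclusion between $X$ and $Y$ is assumed. The proof does not use any description of invariant subspaces. The next result shows that the theorem applies to a wide range of classical spaces.

\begin{thm}\label{examples}
The following spaces are admissible:
\begin{enumerate}[(i)]
\item every $L$-space $Y$ such that $\|q(L)\|_{Y\to Y}\le C\|q\|_\infty$ for all polynomials $q$;
\item $U_a$, and $\A^k$ for $k=0,1,2,\dots$;
\item $H^1$.
\end{enumerate}
\end{thm}

Item (i) includes $H^p$ for $1<p<\infty$, VMOA, the little H\"older classes and the separable analytic Besov spaces of positive smoothness (see \cite{Dy}). By von Neumann's inequality it also includes every Hilbert $L$-space on which $L$ is a contraction, such as the Dirichlet space. Taking $Y=H^p$ in Theorem \ref{main}(a), we recover the range $1\le p<\infty$ of the principle of \cite{LM}. Combining our results with those of \cite{LM}, we obtain the following.

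\begin{cor}\label{cor}
Let $Y$ be admissible and let $\vartheta$ be any inner function.
\begin{enumerate}[(i)]
\item Every nonzero closed $L$-invariant subspace of $Y$ contained in $K^1_\vartheta$ equals $Y\cap K^1_\phi$ for some divisor $\phi$ of $\vartheta$.
\item If $Y\cap K^p_\vartheta$ is dense in $K^p_\vartheta$ for one $p\in(0,\infty]$, then it is so for all $p\in(0,\infty]$.
\item $U_a\cap Y\cap K^1_\vartheta$ is norm dense in $Y\cap K^1_\vartheta$.
\item If $\A^\infty\subset Y\subset\Lambda^\alpha_a$ for some $0<\alpha<1$, then $\A^\infty\cap K^1_\vartheta$ is norm dense in $Y\cap K^1_\vartheta$.
\item If $\A^\infty\subset Y$ and $\vartheta$ is a Blaschke product, then the rational functions in $K^1_\vartheta$ are norm dense in $Y\cap K^1_\vartheta$.
\end{enumerate}
\end{cor}

Part (a) of Theorem \ref{main} is known for some individual spaces. The closest earlier work is Aleksandrov's paper \cite{Al1}. It describes axiomatically a class of spaces \emph{all} of whose $L$-invariant subspaces are of Beurling type, and shows that this class contains $H^1$, $\A$ and $U_a$. The use of the Smirnov class and of weak type estimates in such problems goes back to that paper and to Vinogradov \cite{Vi}. Spaces of smoother functions have a much more complicated lattice of invariant subspaces \cite{ARR}. For the Dirichlet space, (a) is dual to results of \cite{HKZ} on the Bergman space, and for Hilbert spaces with a contractive backward shift it can be derived from the theory of $C_0$-contractions. We are not aware of an earlier criterion that covers all these cases, of a treatment of $\A^k$ for $k\ge1$, or of part (b).

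It is natural to hope that admissibility is superfluous. Our remaining results show that this is not so. First, the size restriction \eqref{adm} cannot be relaxed within the scale of Hardy spaces.

\begin{prop}\label{exponent}
For every $0<p<1$ there is an $L$-space $Y$ such that $\Phi_{f,\Lambda}\in H^p$ for all $f$ and $\Lambda$, and for which Theorem \ref{main}(a) fails.
\end{prop}

The principle also fails in some very familiar spaces. For $1\le r<\infty$ and positive weights $w_n$, let $\ell^r_a(w)$ consist of the series $f=\sum f_nz^n$ with $(w_nf_n)\in\ell^r$. We write $\ell^r_a$ when $w\equiv1$, so that $\ell^1_a$ is the Wiener algebra.

\begin{thm}\label{failY}
Let $r\ne2$ and $w_{n+1}/w_n\to1$, and suppose that $Y=\ell^r_a(w)$ is contained in $H^2$. Then there are a Blaschke product $\vartheta$ and an $L$-invariant linear manifold $X\subset Y\cap K^2_\vartheta$ which is dense in $K^2_\vartheta$, but is not dense in $Y\cap K^2_\vartheta$ in the norm of $Y$.
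\end{thm}

Thus, among these spaces with nondecreasing weights, the principle holds if and only if $r=2$. The failure is not caused by a lack of smoothness: for $r=1$ and $w_n=(n+1)^k$, the space $Y$ lies between the admissible spaces $\A^{k+1}$ and $\A^k$. Finally, the hypothesis $X\subset H^\infty$ in \cite{LM} cannot simply be deleted, even for classical Banach spaces $X$.

\begin{thm}\label{failX}
For every $1<r<2$ there is a singular inner function $\vartheta$ such that $\ell^r_a\cap K^2_\vartheta$ is dense in $K^2_\vartheta$, while $\ell^r_a\cap K^\infty_\vartheta=\{0\}$.
\end{thm}

Theorem \ref{failY} is proved by an iteration in the manner of S.~Brown \cite{Br}. Zenger's lemma has been used in such iterations before, for example in \cite{AM}; the additional task here is to keep the solution pseudocontinuable. Theorem \ref{failX} is akin to the Piatetski-Shapiro phenomenon in $\ell^q$ found by Lev and Olevskii \cite{LO}, though our construction is different. We do not claim that admissibility is necessary. A complete description of the spaces in which the principle holds is left open.

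Section 2 contains the facts about $\N^+$ behind Theorem \ref{main}, a weak type criterion for admissibility, and the building blocks for the counterexamples. Section 3 contains the proofs of the results above, in the order in which they were stated.

\section{Preliminary results.}

We write $\|F\|_p$ for the $L^p$-norm of $F$ and $\|F\|_{\ell^p}$ for the $\ell^p$-norm of its Fourier or Taylor coefficients. The exponent conjugate to $r$ is $r'$.

\subsection{The resolvent and the Smirnov class.}

Let $\mathcal L$ be the space of measurable functions on $\T$ with $\int\log(1+|F|)\,dm<\infty$, with the translation invariant metric given by this integral. It is an $F$-space, and multiplication by a fixed element of $\mathcal L$ is continuous. The Smirnov class is a closed subspace, on which the Taylor coefficients are continuous; see \cite{Ya}.

\begin{lemma}\label{cont}
If $Y$ is admissible and $f\in Y$, then $\Lambda\mapsto\Phi_{f,\Lambda}$ is continuous from the unit ball of $Y^*$, with the weak-star topology, into $\N^+$.
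\end{lemma}

\begin{proof}
By the closed graph theorem, $L$ is bounded on $Y$ and the bilinear map $(f,\Lambda)\mapsto\Phi_{f,\Lambda}\in\N^+$ is separately norm continuous. Hence the maps $f\mapsto\Phi_{f,\Lambda}$ with $\|\Lambda\|\le1$ are pointwise bounded, and so equicontinuous by the Banach--Steinhaus theorem for $F$-spaces. If $f$ is a polynomial, then $\Phi_{f,\Lambda}$ is a polynomial of degree at most $\deg f$ whose coefficients are weak-star continuous in $\Lambda$. For general $f$, the map in question is a uniform limit of such maps.
\end{proof}

The next lemma is a variant of a uniqueness theorem of Aleksandrov \cite{Al2}.

\begin{lemma}\label{uniq}
If $\Phi\in\N^+$ and $\conj\Phi\in z\N^+$ on $\T$, then the lower limit in \eqref{adm} is at least $|\Phi(0)|/\pi$.
\end{lemma}

\begin{proof}
For $w\ne0$, both $1-\Phi/w$ and its conjugate are boundary functions of members of $\N^+$, with values $1-\Phi(0)/w$ and $1$ at the origin. Therefore
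\[
\int_\T\log|1-\Phi/w|\,dm\ge\log^+|1-\Phi(0)/w| .
\]
Average over the circle $|w|=t$. By Jensen's formula the left side becomes $\int\log^+(|\Phi|/t)\,dm$, while the right side becomes $|\Phi(0)|/(\pi t)+O(t^{-2})$.
\end{proof}

\subsection{Weak type estimates.}

\begin{lemma}\label{weak}
Let $Y$ be an $L$-space. If $m(|\Phi_{f,\Lambda}|>t)\le C\|f\|\|\Lambda\|/t$ for all polynomials $f$, all $\Lambda\in Y^*$ and all $t>0$, then $Y$ is admissible.
\end{lemma}

\begin{proof}
Let $f_n$ be polynomials converging to $f\in Y$. The polynomials $\Phi_{f_n,\Lambda}$ form a Cauchy sequence in $H^{1/2}$, and their limit is $\Phi=\Phi_{f,\Lambda}$. Thus $\Phi\in\N^+$, and the estimate extends to all $f\in Y$. Applying it to $f-f_n$ and using that $\Phi_{f_n,\Lambda}$ is bounded, we get $m(|\Phi|>t)=o(1/t)$. Hence
\[
\int_\T\log^+\frac{|\Phi|}t\,dm=\int_t^\infty m(|\Phi|>u)\,\frac{du}u=o(1/t).\qedhere
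\]
\end{proof}

We shall use Kolmogorov's weak type inequality for Cauchy integrals of measures, and the following case of the vector-valued Calder\'on--Zygmund theorem \cite{RRT}. Let
\[
T\mu(\xi)=\sum_N\int_\T K_N(\xi,\zeta)\mu_N(\zeta)\,dm(\zeta)
\]
be a finite sum with smooth kernels. If $|\partial_\zeta K_N|\le|\xi-\zeta|^{-2}$ for all $N$, and $\|T\mu\|_2\le\|\sum_N|\mu_N|\|_2$ for all $\mu$, then
\begin{equation}\label{CZ}
m(|T\mu|>t)\le\frac Ct\sum_N\|\mu_N\|_1,
\end{equation}
with an absolute constant $C$.

\subsection{Rational functions in weighted $\ell^r$-spaces.}

In this subsection $Y=\ell^r_a(w)$ is as in Theorem \ref{failY}, $s=\max(r,r')>2$, and $C_0$ is a constant with $\|f\|_2\le C_0\|f\|_Y$. A power series $g$ defines the functional $\Lambda f=\sum g_nf_n$, whose norm is $\|g\|_*=\|(g_n/w_n)\|_{\ell^{r'}}$. We write $g\star f=\Phi_{f,\Lambda}=\sum_jg_jL^jf$. For $e_a=1/(1-az)$ we have $g\star e_a=g(a)e_a$.

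For a finite set $\Gamma\subset\D\setminus\{0\}$, let $\R(\Gamma)$ be the span of $\{e_a:a\in\Gamma\}$, and let $\ms(\Gamma)=\sum_{a\in\Gamma}\log(1/|a|)$. Then $\R(\Gamma)=K^2_b$ for a finite Blaschke product with $|b(0)|=e^{-\ms(\Gamma)}$. Evaluation at the origin has norm $(1-|b(0)|^2)^{1/2}$ on this $L$-invariant space, so
\begin{equation}\label{flat}
\|f\|_{\ell^\infty}\le\sqrt{2\ms(\Gamma)}\,\|f\|_2,\qquad f\in\R(\Gamma).
\end{equation}

We need two standard facts. The first is that a sum of $n$ independent random variables of mean zero and modulus at most one has $L^q$-norm at most $C_q\sqrt n$, for $q<\infty$. The second is Zenger's lemma \cite{Ze}: if $v_1,\dots,v_M$ is a basis of a complex normed space, then there are a unit vector $\sum c_jv_j$ and a functional $\psi$ of norm one such that $c_j\psi(v_j)=1/M$ for all $j$.

\begin{lemma}\label{step}
Let $\eps,\delta>0$ and $n_0\in\mathbb N$, and let $R$ be a polynomial with $\|R\|_{\ell^s}\le\eps^2$. Then there are a finite set $\Gamma$, a function $f\in\R(\Gamma)$ and a polynomial $g$ divisible by $z^{n_0}$ such that
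\[
\ms(\Gamma)\le\delta,\qquad\|f\|_Y\le3\eps,\qquad\|g\|_*\le3\eps,\qquad\|g\star f-R\|_{\ell^s}<\delta .
\]
\end{lemma}

\begin{proof}
Let $0<\gamma\le\min(\delta,1/4)$ be small. Choose $a_1,\dots,a_M$ independently and uniformly on the circle of radius $e^{-\gamma/M}$, and put $\Psi=M^{-1}\sum_je_{a_j}-1$. With $q=\min(s,4)$,
\[
\E\|\Psi\|_{\ell^q}^q\le CM^{-q/2}\sum_{k\ge1}e^{-kq\gamma/M}\le CM^{1-q/2}/\gamma .
\]
So for large $M$ there is a set $\Gamma_0=\{a_1,\dots,a_M\}$ of distinct points with $\ms(\Gamma_0)=\gamma$ and $\|\Psi\|_{\ell^s}\le\gamma$.

Let $d=\deg R$. Take $N>2d+n_0$ so large that $1/2\le w_{kN+j}/w_{kN}\le2$ for all $k\ge1$ and $|j|\le d$. Apply Zenger's lemma to $\R(\Gamma_0)$ with the norm $\phi\mapsto\|(w_{kN}\phi_k)_{k\ge1}\|_{\ell^r}$, and extend the functional by the Hahn--Banach theorem. We obtain $\phi\in\R(\Gamma_0)$ and a series $\psi=\sum_{k\ge1}\psi_kz^k$ such that
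\[
\|(w_{kN}\phi_k)_{k\ge1}\|_{\ell^r}=\|(\psi_k/w_{kN})_{k\ge1}\|_{\ell^{r'}}=1,\qquad\sum_{k\ge1}\psi_kL^k\phi=1+\Psi .
\]
Since $\sum_{k\ge1}|\phi_k|^2\le C_0^2$, inequality \eqref{flat} gives $|\phi_0|\le2C_0\sqrt\gamma$. Now define
\begin{align*}
f&=\eps\,\phi(z^N),& g&=\eps^{-1}\sum_{k\ge1}\sum_{j=0}^d\psi_kR_jz^{kN-j}&&\text{if }r<2,\\
f&=\eps^{-1}R(z)\phi(z^N),& g&=\eps\,\psi(z^N)&&\text{if }r>2.
\end{align*}
In both cases $f\in\R(\Gamma)$, where $\Gamma=\{a:a^N\in\Gamma_0\}$, and $\ms(\Gamma)=\gamma$. The required bounds for $\|f\|_Y$ and $\|g\|_*$ hold when $\gamma$ is small. Moreover $g\star f=R(z)(1+\Psi(z^N))$, so that $\|g\star f-R\|_{\ell^s}\le\eps^2\gamma$, which is less than $\delta$ for small $\gamma$. Finally, $g\star f$ depends only on the values of $g$ on $\Gamma$, so we may replace $g$ by a long partial sum.
\end{proof}

\subsection{Supports of functions with coefficients in $\ell^r$.}

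In this subsection $1<r<2$ and $s=r'$. The first lemma produces a set which supports a function close to $1$ in the $\ell^r$-norm, but no such function of moderate supremum.

\begin{lemma}\label{special}
For every $\eta>0$ there are a finite union $A$ of closed arcs with endpoints at roots of unity, a smooth function $u$ supported in $A$, and a trigonometric polynomial $a$ such that
\[
\|u-1\|_{\ell^r}\le\eta,\qquad\|a\|_{\ell^s}\le\eta,\qquad\int_A|1-a|\,dm\le\eta .
\]
\end{lemma}

\begin{proof}
We first work on a cyclic group with normalized Haar measure. Fix $J$ with $2^{-J}<\eta$ and $\beta\in(r-1,1)$. Let $x\to\infty$ and put $k=\lfloor x^\beta\rfloor$. The interval $[x,2x]$ contains at least $cx/\log x$ primes, so it contains $Jk$ disjoint pairs of primes $(p_j,q_j)$ with $|p_j-q_j|\le C\log x$. Let $P$ be the product of all these primes. We identify $\Z_P$ with the product of the corresponding groups $\Z_p$. The coefficient norms are multiplicative on functions of disjoint sets of coordinates.

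Let $\chi_p$ be the indicator of the multiples of $p$, and let $\delta_p=p\chi_p$. The Fourier coefficients of $\delta_p$ equal $1$ on the $p$ characters of $\Z_p$ and vanish elsewhere. Put
\[
V_j=\chi_{p_j}+\chi_{q_j},\qquad\nu_j=\tfrac12(\delta_{p_j}+\delta_{q_j}),\qquad h_j=\tfrac12\delta_{p_j}\delta_{q_j},
\]
and let $V=\prod V_j$, $\nu=\prod\nu_j$. Up to factors $1+O(x^{-1}\log x)$, we have $\|V_j\|^r_{\ell^r}=2p_j^{1-r}$ and $\|\nu_j\|^s_{\ell^s}=2^{1-s}p_j$. Also $\int V_j\le2/x$ and $\int_{\{V_j\ne1\}}\nu_j\le1/x$. Since $\beta<1$ and $s>2$, it follows that $\|V\|_{\ell^r}\to0$ and
\begin{equation}\label{Vnu}
\|V\|_{\ell^r}\|\nu\|_{\ell^s}\to1,\qquad\int V=o(\|V\|_{\ell^r}^2),\qquad\int_{\{V\ne1\}}\nu\to0 .
\end{equation}

Split the indices into $J$ blocks of size $k$. For a block $S$, put $\nu_S=\prod_{j\in S}\nu_j$ and $h_S=k^{-1}\sum_{j\in S}h_j\prod_{i\in S\setminus\{j\}}\nu_i$. Then
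\[
\nu_S-h_S=\frac1{2k}\sum_{j\in S}\prod_{i\in S\setminus\{j\}}\nu_i-\frac1{2k}\sum_{j\in S}(\delta_{p_j}-1)(\delta_{q_j}-1)\prod_{i\in S\setminus\{j\}}\nu_i .
\]
The terms of the second sum have disjoint spectra. Hence
\[
\|\nu_S-h_S\|_{\ell^s}\le C\big(x^{-1/s}+(k^{1-s}x)^{1/s}\big)\|\nu_S\|_{\ell^s}=o(\|\nu_S\|_{\ell^s}),
\]
because $\beta(s-1)>1$. Thus $h=\prod_Sh_S$ is nonnegative, $\int h=2^{-J}$, and $\|\nu-h\|_{\ell^s}=o(\|\nu\|_{\ell^s})$.

Let $n=\lfloor\eta^2\|V\|_{\ell^r}^{-2}\rfloor$, and let $y_1,\dots,y_n$ be independent and uniform in $\Z_P$. Define
\[
u=1-\sum_{i=1}^nV(\cdot-y_i),\qquad a=1-\frac1n\sum_{i=1}^n(\nu-h)(\cdot-y_i).
\]
Treating the trivial character separately and using \eqref{Vnu}, we get
\begin{align*}
\E\|u-1\|_{\ell^r}&\le n\int V+\sqrt n\,\|V\|_{\ell^r}\le\eta+o(1),\\
\E\|a\|_{\ell^s}&\le2^{-J}+Cn^{-1/2}\|\nu-h\|_{\ell^s}\le\eta+o(1).
\end{align*}
If $u(y)\ne0$, then for each $i$ either $V(y-y_i)\ne1$, or $V(y-y_j)\ge1$ for some $j\ne i$. Therefore
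\[
\E\int_{\{u\ne0\}}|1-a|\le\int_{\{V\ne1\}}\nu+n\int V+\int h\le\eta+o(1).
\]
So for large $x$ there is a choice for which all three quantities are at most $4\eta$.

Now regard functions on $\Z_P$ as step functions on $P$ equal arcs of $\T$. The $l$-th Fourier coefficient is then the discrete coefficient at $l\bmod P$, multiplied by $\sin(\pi l/P)/(\pi l/P)$. Hence the $\ell^r$- and $\ell^s$-norms grow by at most a factor depending on $r$. Convolve $u$ with a smooth probability density of very small support, let $A$ be a slight enlargement of $\{u\ne0\}$, and replace $a$ by a Fej\'er mean of high order. This proves the lemma with $C_r\eta$ in place of $\eta$.
\end{proof}

For a measure $\sigma$ on $\T$, let $\He[\sigma](z)=\int\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta)$. Functions are identified with absolutely continuous measures. In the next lemma it is important that the exponent of $1/\eta$ tends to $1$ as $\eps\to0$.

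\begin{lemma}\label{half}
Let $I$ be the closed upper half of $\T$ and let $0<\eps,\eta\le1/10$. There are a smooth function $u$ supported in $I$ and a function $v\in z\A^\infty$ such that
\[
\|u-1-\conj v\|_{\ell^1}\le\eta,\qquad\|u\|_{\ell^1}\le\eps^{-C_1}\eta^{-1-C_1\eps},
\]
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $I'\subset I$ be the concentric arc of measure $1/2-\eps$. Choose smooth real functions $\chi$ and $\varphi$, with derivatives bounded by $C/\eps$, as follows. The function $\chi$ is supported in $I$, takes values in $[0,1]$, and equals $1$ on $I'$. The function $\varphi$ has mean zero, equals $-1$ off $I'$, and is at most $1+C\eps$. For $t\ge1$ put $O=\exp(t\He[\varphi])$, $u=\chi\conj O$ and $v=O-1$. Then $u-1-\conj v=(\chi-1)\conj O$ is supported where $|O|=e^{-t}$. From $\|F\|_{\ell^1}\le C(\|F\|_2+\|F'\|_2)$ and $t\le e^{\eps t}/\eps$ we obtain
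\[
\|u-1-\conj v\|_{\ell^1}\le C\eps^{-2}e^{-(1-\eps)t},\qquad\|u\|_{\ell^1}\le C\eps^{-2}e^{(1+C\eps)t}.
\]
Choose $t$ so that the first bound equals $\eta$.
\end{proof}

For a probability measure $\nu$ on $\T$, let $\nu^{[N]}$ be the probability measure defined by $\int F\,d\nu^{[N]}=\int N^{-1}\sum_{\zeta^N=\xi}F(\zeta)\,d\nu(\xi)$.

\begin{lemma}\label{micro}
Let $E$ be a finite union of arcs, let $d,\eps>0$, and let $c\in L^\infty(\T)$ equal $1$ on $E$. For all sufficiently large $N$, the following holds for every singular probability measure $\nu$. If
\[
\vartheta=\exp\big(-\He[d1_E\,\nu^{[N]}]\big),\qquad\Theta=\exp\big(d-d\He[\nu]\big)-1,
\]
then the $L^2$-distance from $1+c\,\Theta(z^N)$ to $\vartheta H^2$ is less than $\eps$.
\end{lemma}

\begin{proof}
All limits below are taken as $N\to\infty$ and are uniform in $\nu$. Consider the boundary function
\[
\Delta(\rho)=\He[\rho\,\nu^{[N]}]-\He[\rho]-\rho\cdot\big(\He[\nu](z^N)-1\big),
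\]
which is linear in $\rho$. Comparing Fourier series shows that $\Delta(q)=0$ for trigonometric polynomials $q$ of degree less than $N$. Let $\rho=d1_E$, and approximate $\rho$ in $L^1$ by such a polynomial $q$. Since Riemann sums converge, $\int|\rho-q|\,d\nu^{[N]}\to\|\rho-q\|_1$. Kolmogorov's inequality, applied to the three terms of $\Delta(\rho-q)$, shows that $\Delta(\rho)\to0$ in measure.

Put $O=\exp\He[\rho]\in H^\infty$. Let $\omega$ equal $O/(1+\Theta(z^N))$ on $E$ and $O$ elsewhere. Then $\omega$ is unimodular and $\conj\vartheta=\omega e^{\Delta(\rho)}$, so $\|\conj\vartheta-\omega\|_2\to0$. We have $\Theta(0)=0$, $\|\Theta\|_\infty\le2e^d$, and
\[
\omega\cdot\big(1+c\,\Theta(z^N)\big)=O+Oc\,1_{\T\setminus E}\,\Theta(z^N).
\]
Approximating $Oc\,1_{\T\setminus E}$ in $L^2$ by trigonometric polynomials, we see that the distance from the right side to $H^2$ tends to zero. The lemma follows.
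\end{proof}

\section{Proofs of main results.}

The proof of the main theorem rests on an identity which relates the resolvent coefficients of two functions in $K^1_\vartheta$. We verify it for elementary functionals, and then extend it by means of the Krein--Smulian theorem, which is used for a similar purpose in \cite{LM}.

\begin{proof}[Proof of Theorem \ref{main}]
In case (a), let $Z=Y$ and let $M$ be the closure of $X\cap K^1_\vartheta$ in $Y$. In case (b), let $Z=X$ and $M=X\cap K^1_\vartheta$. In both cases $M\subset K^1_\vartheta$ is a closed $L$-invariant subspace of the admissible space $Z$. It suffices to prove that $M\cap Y$ is dense in $E=Y\cap K^1_\vartheta$.

The density hypothesis is used only through the fact that $L\vartheta$ lies in the closure of $M$ in $\N^+$. Indeed, $L\vartheta\in K^{p_0}_\vartheta$, and $X\cap K^{p_0}_\vartheta\subset K^1_\vartheta$ by Smirnov's theorem. If $p_0=\infty$, we also use that weak and norm closures of subspaces of $H^2$ agree.

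Let $\Lambda\in Y^*$ annihilate $M\cap Y$, and let $g\in E$. We must show that $\Lambda g=0$. Let $\mathcal S=\vartheta\,\conj{z^2\N^+}$, a closed subspace of $\mathcal L$. Fix $f\in M$ and define
\[
\mathcal W=\{(\Lambda_1,\Lambda_2)\in Z^*\oplus Y^*:\ g\,\Phi_{f,\Lambda_1}+f\,\Phi_{g,\Lambda_2}\in\mathcal S\}.
\]
By Lemma \ref{cont} and the Krein--Smulian theorem, the subspace $\mathcal W$ is weak-star closed. We exhibit two subspaces of it.

First, for a polynomial $G$ let $\Lambda_Gh=\sum G_jh_j$. On $\T$ we have
\[
\Phi_{h,\Lambda_G}=\sum_jG_jL^jh=G(\conj z)h+\conj{zq_h},
\]
where $q_h$ is a polynomial. Since $f,g\in\vartheta\conj{zH^1}$, it follows that
\[
g\,\Phi_{f,\Lambda_G}-f\,\Phi_{g,\Lambda_G}=g\,\conj{zq_f}-f\,\conj{zq_g}\in\mathcal S .
\]
Thus $\mathcal W$ contains all the pairs $(\Lambda_G,-\Lambda_G)$. Second, $\mathcal W$ contains the annihilator of $M\oplus E$, since $M$ and $E$ are $L$-invariant and both resolvent coefficients then vanish.

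The common pre-annihilator of these two subspaces is $\{(h,h):h\in M\cap Y\}$, and $(0,\Lambda)$ annihilates it. By the bipolar theorem, $(0,\Lambda)\in\mathcal W$. We have shown that
\[
f\,\Phi_{g,\Lambda}\in\mathcal S\qquad\text{for all }f\in M .
\]
By continuity, this remains true for $f=L\vartheta=\conj z\vartheta(1-\vartheta(0)\conj\vartheta)$. As $1-\conj{\vartheta(0)}\vartheta$ is invertible in $H^\infty$, we conclude that $\conj{\Phi_{g,\Lambda}}\in z\N^+$. Lemma \ref{uniq} and \eqref{adm} now give $\Lambda g=\Phi_{g,\Lambda}(0)=0$.
\end{proof}

We next verify admissibility. Put
\[
Q_\lambda(z)=\sum_{n\ge0}\lambda^nL^nf(z)=\frac{zf(z)-\lambda f(\lambda)}{z-\lambda},
\]
so that $\Phi_{f,\Lambda}(\lambda)=\Lambda(Q_\lambda)$. For $\A^k$ this leads to operators of the same type as Calder\'on's commutator.

\begin{proof}[Proof of Theorem \ref{examples}]
(i) The functional $q\mapsto\Lambda(q(L)f)$ is represented by a measure $\sigma$ on $\T$ of norm at most $C\|f\|\|\Lambda\|$. Then $\Phi_{f,\Lambda}(z)=\int(1-\zeta z)^{-1}d\sigma(\zeta)$, and Lemma \ref{weak} applies by Kolmogorov's inequality.

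(ii) For $Y=U_a$, put $D_Nf=L^Nf$ for $N\ge0$. For $Y=\A^k$, put $D_Nf=f^{(N)}$ for $0\le N\le k$. The map $f\mapsto(D_Nf)_N$ embeds $Y$ isomorphically into $c_0(C(\T))$. Hence $\Lambda f=\sum_N\int D_Nf\,d\mu_N$, with $\sum\|\mu_N\|\le C\|\Lambda\|$.

Let $f$ be a polynomial of norm one. Then $\Phi=\Phi_{f,\Lambda}$ depends on finitely many Fourier coefficients of finitely many $\mu_N$. Passing to Fej\'er means, we may assume that the $\mu_N$ are continuous functions. We claim that, for $\zeta\in\T$ and $\lambda\in\D$,
\begin{equation}\label{kernel}
D_NQ_\lambda(\zeta)=\frac{b_N(\zeta)}{\zeta-\lambda}+K_N(\lambda,\zeta),\qquad|b_N|\le C,\quad|\partial_\zeta K_N|\le\frac C{|\zeta-\lambda|^2},
\end{equation}
and that
\begin{equation}\label{L2}
\|\Phi\|_2\le C\Big\|\sum_N|\mu_N|\Big\|_2 .
\end{equation}
Grant this, and put $\lambda=\rho\xi$ with $\xi\in\T$ and $\rho<1$. The terms $b_N$ contribute to $\Phi(\rho\xi)$ a Cauchy integral of $\sum b_N\mu_N$. This satisfies both \eqref{L2} and the weak type estimate. The remaining operator therefore satisfies \eqref{L2} as well, and \eqref{CZ} applies to it uniformly in $\rho$. Letting $\rho\to1$, we obtain the hypothesis of Lemma \ref{weak}.

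For $U_a$, and also for $N=0$ in the case of $\A^k$, formula \eqref{kernel} holds with $b_N=\zeta L^Nf(\zeta)$ and $K_N=-\lambda L^Nf(\lambda)/(\zeta-\lambda)$. For $\A^k$ and $1\le N\le k$, put $F=zf$. Leibniz's rule gives
\[
Q_\lambda^{(N)}(\zeta)=\frac{F^{(N)}(\zeta)-NQ_\lambda^{(N-1)}(\zeta)}{\zeta-\lambda}.
\]
Since $Q_\lambda(\zeta)=\int_0^1F'(\lambda+t(\zeta-\lambda))\,dt$, we have $|Q_\lambda^{(N-1)}|\le C$, and hence $|Q_\lambda^{(N)}|\le C/|\zeta-\lambda|$. This yields \eqref{kernel} with $b_N=F^{(N)}$.

To prove \eqref{L2}, let $h$ be a polynomial and $u=P_+(\conj hf)$. Then
\[
\int_\T\Phi\conj h\,dm=\sum_N\int_\T(D_Nu)\,\mu_N\,dm ,
\]
so it suffices to show that $\|\sup_N|D_Nu|\|_2\le C\|h\|_2$. As $\|u\|_2\le C\|h\|_2$, this is trivial for $\A$. For $U_a$ it follows from the Carleson--Hunt maximal inequality \cite{Hu}. For $\A^k$ with $k\ge1$, Parseval's formula reduces it to bounding $\langle u,G\rangle$ for polynomials $G$ with $\int_\D|G|^2(1-|z|^2)^{2k-1}dA\le1$. Here $dA$ is normalized area measure. Put $v=(z^{k+1}f)^{(k)}$, so that $\|v\|_\infty\le C$. Testing on monomials gives
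\[
\langle u,G\rangle=\langle f,hG\rangle=\frac1{k!}\int_\D v'\,\conj{hG}\,(1-|z|^2)^k\,dA .
\]
Hence $|\langle u,G\rangle|^2\le\int_\D|v'h|^2(1-|z|^2)\,dA$. Since $v'h=(vh)'-vh'$, the Littlewood--Paley inequality bounds this by $C\|h\|_2^2$.

(iii) Write $\Lambda f=\int fh\,dm$ with $h\in L^\infty$. Then $\Phi=P_+(fh)-fb$, where $b=P_+h-\int h\,dm$ belongs to BMOA. Thus $\Phi\in\N^+$. The first term satisfies $m(|P_+(fh)|>t)=o(1/t)$. As $\log^+(x+y)\le\log^+2x+\log^+2y$, it suffices to check \eqref{adm} for $u=|fb|$. The elementary inequality $xy/\log(e+xy)\le2x+e^y$ and the John--Nirenberg theorem show that $u/\log(e+u)$ is integrable. By Fubini's theorem,
\[
\int_e^\infty\Big(t\int_\T\log^+\frac ut\,dm\Big)\frac{dt}{t\log t}\le C\int_\T\frac{u}{\log(e+u)}\,dm<\infty .
\]
Since $\int_e^\infty dt/(t\log t)=\infty$, condition \eqref{adm} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
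(i) The $H^1$-closure of the subspace is $K^1_\phi$ for a divisor $\phi$ of $\vartheta$. Apply Theorem \ref{main}(a) with the inner function $\phi$.

(ii) By Theorem \ref{main}(b), applied to the spaces $Y$ and $U_a$, the set $Y\cap U_a\cap K^1_\vartheta$ is norm dense in $U_a\cap K^1_\vartheta$. The latter is dense in every $K^p_\vartheta$.

(iii) This is Theorem \ref{main}(b) with $X=U_a$.

(iv) If $Y\cap K^1_\vartheta\neq\{0\}$, its $H^2$-closure is some $K^2_\phi$, and $Y\cap K^1_\vartheta=Y\cap K^1_\phi$. By the Beurling--Carleson criterion quoted in the introduction, the density of $Y\cap K^2_\phi$ in $K^2_\phi$ implies that of $\A^\infty\cap K^2_\phi$. Apply Theorem \ref{main}(a).

(v) The rational functions in $K^1_\vartheta$ form an $L$-invariant subspace of $\A^\infty$ which is dense in $K^2_\vartheta$. Apply Theorem \ref{main}(a).
\end{proof}

We turn to the counterexamples. In the first one, $1/(1-z)$ itself occurs as a resolvent coefficient.

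\begin{proof}[Proof of Proposition \ref{exponent}]
Let $\vartheta(z)=\exp(-\frac{1+z}{1-z})$, set $\vartheta(1)=0$, and fix $2\le q<\infty$ with $1+1/q<1/p$. For $f\in H^q$ put $\tilde f=P_+(\conj z\vartheta\conj f)$. Let $Y$ consist of those $f\in H^q$ for which $\tilde f$ extends continuously from $[0,1)$ to $[0,1]$. With $\ell_x(f)=\conj{\tilde f(x)}$, the norm of $Y$ is $\|f\|_q+\max_{0\le x\le1}|\ell_x(f)|$. This Banach space contains the polynomials, since $\ell_x(z^j)=L^{j+1}\vartheta(x)$. It is $L$-invariant, since
\begin{equation}\label{rec}
\ell_x(Lf)=x\,\ell_x(f)+\langle f,\vartheta\rangle-\vartheta(x)f(0).
\end{equation}
Every $\Lambda\in Y^*$ has the form $\Lambda f=\langle f,u\rangle+\int\ell_x(f)\,d\alpha(x)$, where $u\in H^{q'}$ and $\alpha$ is a measure on $[0,1]$. By \eqref{rec},
\[
\Phi_{f,\Lambda}=P_+(\conj uf)+\int\frac{\ell_x(f)+zP_+(\conj\vartheta f)-z\vartheta(x)f}{1-xz}\,d\alpha(x).
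\]
As $|1-xz|\ge|1-z|/2$, H\"older's inequality shows that $\Phi_{f,\Lambda}\in H^p$.

Suppose that $\Lambda$ vanishes on the polynomials. Then
\[
\conj{u(\conj z)}+\int\frac{\vartheta(z)-\vartheta(x)}{z-x}\,d\alpha(x)=0 .
\]
Since $\vartheta(x)\le C(1-x)$, the function $F(z)=\int(1-xz)^{-1}d\alpha(x)\in H^{1/2}$ has boundary values in $L^{q'}$. Thus $F\in H^{q'}$, and for $f\in Y$,
\[
\int\ell_x(f)\,d\alpha(x)=\lim_{\rho\to1}\int\conj{\tilde f(\rho x)}\,d\alpha(x)=\langle F,\tilde f\rangle .
\]
So $\Lambda$ is continuous in the $H^q$-norm, and hence $\Lambda=0$. This proves that $Y$ is an $L$-space.

Finally, $\tilde\vartheta=0$, so $\vartheta\in Y$, and \eqref{rec} gives $\ell_1(L^n\vartheta)=1$ for all $n\ge1$. The $L$-invariant manifold $X$ spanned by the differences $L^j\vartheta-L^n\vartheta$, $j,n\ge1$, is annihilated by $\ell_1$. It is therefore not dense in $Y\cap K^1_\vartheta$. It is dense in $K^2_\vartheta$, because $L^n\vartheta\to0$ in $H^2$ and the functions $L^j\vartheta$, $j\ge1$, span $K^2_\vartheta$.
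\end{proof}

For Theorem \ref{failY} we solve the equation $g\star f=1$ with a pseudocontinuable $f$.

\begin{proof}[Proof of Theorem \ref{failY}]
Starting from $F_0=G_0=0$, we construct linear combinations $F_n$ of the functions $e_a$, and polynomials $G_n$, such that $\|1-G_n\star F_n\|_{\ell^s}\le4^{-n}$. Given $F_n$ and $G_n$, let $R$ be a Taylor polynomial of $1-G_n\star F_n$ which approximates it within $4^{-n-2}$ in the $\ell^s$-norm. Apply Lemma \ref{step} with $\eps=2^{-n}$ and $\delta\le4^{-n-2}$, obtaining $\Gamma_n$, $f$ and $g$. Put $F_{n+1}=F_n+f$ and $G_{n+1}=G_n+g$.

It remains to make each of the two cross terms smaller than $4^{-n-2}$. By \eqref{flat},
\[
\|G_n\star f\|_{\ell^s}\le\|G_n\|_{\ell^1}\|f\|_{\ell^s}\le3C_0\|G_n\|_{\ell^1}(2\delta)^{1/2-1/s},
\]
which is small if $\delta$ is small. If $F_n=\sum c_ae_a$, then $g\star F_n=\sum c_ag(a)e_a$, and $|g(a)|\le3\|(w_ja^j)_{j\ge n_0}\|_{\ell^r}$. This is small if $n_0$ is large. The induction is complete.

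The sequences $F_n$ and $G_n$ converge in norm to some $F\in Y$ and $\Lambda\in Y^*$, and $\Phi_{F,\Lambda}=1$. That is,
\[
\Lambda F=1,\qquad\Lambda(L^nF)=0\quad(n\ge1).
\]
Since $\sum\ms(\Gamma_n)<\infty$, we have $F\in K^2_B$ for a Blaschke product $B$ with $B(0)\ne0$. In particular $F$ is not constant. Let $X$ be the span of $\{L^nF:n\ge1\}$. Its $H^2$-closure is $K^2_\vartheta$ for a divisor $\vartheta$ of $B$. The function $F$ is orthogonal to $z\vartheta H^2+BH^2$, which is dense in $\vartheta H^2$ because $B(0)\ne0$. Hence $F\in Y\cap K^2_\vartheta$, and $\Lambda$ separates $F$ from $X$.
\end{proof}

In the last proof the singular measure is an infinite product. Its odd factors make it singular, and its even factors exclude bounded functions.

\begin{proof}[Proof of Theorem \ref{failX}]
We first fix some numbers. Let $t_0=0$. For even $n$ put $t_n=t_{n-1}+\log4$. For odd $n$ put
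\[
\eps_n=\frac1{10n^2},\qquad\eta_n=2^{-n-3}e^{-t_{n-1}},\qquad t_n=t_{n-1}+\log\big(2\eps_n^{-C_1}\eta_n^{-1-C_1\eps_n}\big).
\]
Then $t_n\le(2+Cn^{-2})t_{n-1}+Cn$ for odd $n$, so $t_n=O(2^{n/2})$. Fix $\kappa>0$ such that $\kappa2^{n/2}\ge t_n+n$ for all $n$.

We now choose inductively sets $A_n$, smooth functions $u_n$ supported in $A_n$, and integers $N_n$. We use the notation
\[
E_n=\bigcap_{j\le n}\{z:z^{N_j}\in A_j\},\qquad d_n=\frac\kappa{\prod_{j\le n}m(A_j)},\qquad U_n=\prod_{j\le n}u_j(z^{N_j}),
\]
with $U_0=1$. For odd $n$, let $A_n=I$, and take $u_n,v_n$ from Lemma \ref{half} with the parameters $\eps_n,\eta_n$. For even $n$, let $v_n=0$, and take $A_n,u_n,a_n$ from Lemma \ref{special} with
\[
\eta_n=\min\big(2^{-n-3}e^{-t_{n-1}},\ e^{-2d_{n-1}}/n\big).
\]
In this case $\|u_n-1\|_2\le\eta_n$, so $m(A_n)\ge1/2$ and $d_n\le2d_{n-1}$. In all cases $d_n\ge\kappa2^{n/2}\geq t_n+n$.

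For smooth $U$ and $u$ and for $v\in z\A^\infty$, we have, as $N\to\infty$,
\[
\|U(z)u(z^N)\|_{\ell^r}\to\|U\|_{\ell^r}\|u\|_{\ell^r},\qquad\big\|P_+\big(U(z)\conj{v(z^N)}\big)\big\|_{\ell^r}\to0 .
\]
This is clear for trigonometric polynomials, and follows in general by approximation in the $\ell^1$-norm. Since $\|u_n-1-\conj{v_n}\|_{\ell^r}\le\eta_n$, we can take $N_n$ so large that
\begin{equation}\label{Un}
\|U_n\|_{\ell^r}\le e^{t_n},\qquad\|P_+U_n-P_+U_{n-1}\|_{\ell^r}\le2^{-n-1}.
\end{equation}
We impose two further conditions.
\begin{enumerate}[(i)]
\item $N_{n+1}\ge nd_n$, and $N_{n+1}/N_n$ is an integer divisible by the orders of all the endpoints of $A_n$.
\item For even $n$, let $c_n$ equal $1$ on $E_n$ and $a_n(z^{N_n})$ elsewhere. Then $N_{n+1}>2N_n\deg a_n$, and $N_{n+1}$ is large enough for Lemma \ref{micro} with the data $E_n$, $d_n$, $c_n$ and $\eps=1/n$.
\end{enumerate}

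By (i), the set $E_n$ is a union of arcs between consecutive $N_{n+1}$-th roots of unity. For $l>n$, the function $d_l1_{E_l}$ is the product of $d_n1_{E_n}$ and a probability density evaluated at $z^{N_{n+1}}$. So each of those arcs keeps its mass $d_n/N_{n+1}\le1/n$ at all later stages. Hence $d_l1_{E_l}\,dm$ converges weak-star to a measure $\mu$ without atoms, supported on the null set $\bigcap E_l$. For each $n$ we have
\[
\mu=d_n1_{E_n}\,\nu_n^{[N_{n+1}]}
\]
with a singular probability measure $\nu_n$. Put $\vartheta=\exp(-\He[\mu])$.

We claim that $\ell^r_a\cap K^2_\vartheta\ne\{0\}$. By \eqref{Un}, $P_+U_n$ converges in $\ell^r_a$ to a function $f$ with $|f(0)-1|\le1/2$. The outer functions $\vartheta_n=\exp(-\He[d_n1_{E_n}])$ converge to $\vartheta$ weak-star in $H^\infty$, and $|\vartheta_n|=e^{-d_n}$ almost everywhere on the support of $U_n$. So for every polynomial $q$,
\[
|\langle f,\vartheta q\rangle|=\lim_n\Big|\int_\T U_n\conj{\vartheta_nq}\,dm\Big|\le\limsup_ne^{t_n-d_n}\|q\|_2=0 .
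\]
Thus $f\in K^2_\vartheta$.

Now let $g\in\ell^r_a\cap K^\infty_\vartheta$, and let $n$ be even. By (ii) and Lemma \ref{micro}, there is $\Theta\in H^\infty$ with $\|\Theta\|_\infty\le2e^{d_n}$ such that
\[
|g(0)|\le\frac{\|g\|_2}n+\Big|\int_\T g\,\conj{c_n\Theta(z^{N_{n+1}})}\,dm\Big| .
\]
We have $\|c_n-a_n(z^{N_n})\|_1\le\int_{A_n}|1-a_n|\,dm\le\eta_n$ and
\[
\|a_n(z^{N_n})\Theta(z^{N_{n+1}})\|_{\ell^s}=\|a_n\|_{\ell^s}\|\Theta\|_{\ell^s}\le2e^{d_n}\eta_n .
\]
Since $e^{d_n}\eta_n\le1/n$, it follows that
\[
|g(0)|\le\frac1n\big(\|g\|_2+2\|g\|_{\ell^r}+2\|g\|_\infty\big).
\]
Hence $g(0)=0$. Applying this to $L^jg$ for every $j$, we get $g=0$.

The $H^2$-closure of $\ell^r_a\cap K^2_\vartheta$ equals $K^2_\phi$ for a nonconstant divisor $\phi$ of $\vartheta$. The singular inner function $\phi$ has both of the required properties.
\end{proof}

\end{document}
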